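\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bigO}{\mathcal{O}}

\begin{document}

\title[Soliton resolution for mKdV]{A short proof of soliton resolution for the modified KdV equation}
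\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Liu that generic solutions of the focusing modified Korteweg--de Vries equation with data in $H^{2,1}(\R)$ resolve into solitons, breathers and explicitly described radiation. After division by a multi-soliton matrix, the solution of the Riemann--Hilbert problem is bounded uniformly in $x$ and $t$ by the maximum principle. It can therefore be treated as a bounded analytic amplitude in a linear oscillatory integral, and one integration by parts gives the error terms in all three asymptotic regions. The proof needs no $\overline\partial$-problem, no resolvent estimate and no Painlev\'e model problem. In the self-similar region the error improves to $\bigO(t^{-1/2})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to+\infty$ of real solutions to the focusing modified Korteweg--de Vries equation (mKdV)
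\begin{equation}\label{mkdv}
u_t+u_{xxx}+6u^2u_x=0,\qquad u(x,0)=u_0(x).
\end{equation}
The equation has two kinds of localized waves that do not disperse \cite{Wa}: solitons, whose velocity is positive, and breathers, whose velocity can have either sign.

\smallskip

For small localized data the asymptotics can be found by PDE methods, as in Hayashi--Naumkin \cite{HN}, Germain--Pusateri--Rousset \cite{GPR} and Harrop-Griffiths \cite{HG}. For large data one uses complete integrability. Schuur \cite{Sch} studied the soliton region. Deift and Zhou \cite{DZ93} introduced nonlinear steepest descent for Riemann--Hilbert problems (RHPs) and used it to describe the defocusing equation on the whole line. For the cubic Schr\"odinger equation (NLS), weighted Sobolev data were reached in \cite{DZ03}, and then with sharp errors by the $\overline\partial$ method of McLaughlin, Miller and Dieng \cite{MM,DMM}. Borghese, Jenkins and McLaughlin \cite{BJM} extended that method to data with solitons.

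Building on these works, Chen and Liu \cite{CL} proved soliton resolution for \eqref{mkdv}, with the leading term of the radiation in each region. Their proof extends the jump matrices non-analytically, builds a parametrix from model problems, and controls the remainder by inverting several singular integral operators and a solid Cauchy operator. The $\overline\partial$ estimates are carried out region by region.

\smallskip

We prove the same theorem without constructing or solving an equation for the remainder. There are three steps.
\begin{enumerate}
\item[(i)] We divide the solution of the RHP by the usual diagonal factor and by a multi-soliton matrix. The quotient $G$ has no poles. On the real line it is a unitary matrix times a matrix of norm at most $1+|r|$, where $r$ is the reflection coefficient. Hence $|G|\le1+\|r\|_\infty$ everywhere, for all $x$ and $t$.
\item[(ii)] Cauchy's formula expresses the radiation through integrals $\int fh\,e^{\pm2i\theta}dz$, with $f$ piecewise in $H^1$ and $h$ bounded and analytic. One integration by parts freezes $f$ at one or two points. The error involves only $\|f'\|_2\|h\|_\infty$, so it does not matter that $h$ contains the unknown $G$.
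\item[(iii)] In the soliton region the frozen integral is negligible. In the oscillatory region we cancel it by multiplying $G$ by an explicit test matrix. In the self-similar region we cancel it by comparing $G$ with itself at a later time. The Painlev\'e equation then comes directly from \eqref{mkdv}.
\end{enumerate}

Several ingredients are taken from earlier work. The diagonal factor is that of \cite{DZ93}, and the Blaschke products are used as in \cite{DKKZ,BJM}. The parabolic cylinder model goes back to Its \cite{Its} and to \cite{DZ93}, and its conjugation by a soliton matrix appears in \cite{BJM,CL}. The positivity behind (i) is that of Zhou's vanishing lemma \cite{Z89}, and a priori estimates for RHPs are the subject of \cite{DZ02}. A uniform bound from unitarity and the Phragm\'en--Lindel\"of principle is also obtained, for the solitonless focusing NLS problem, in the recent preprint \cite{Robin}. Varzugin \cite{Var} and Do \cite{Do} developed stationary phase methods for RHPs, which are close in spirit to (ii) but proceed by perturbing singular integral operators. Obtaining the Painlev\'e profile as the limit of the rescaled solution is familiar from the small data theory \cite{HN,GPR,HG}. Our contribution is to show that (i) and (ii) together replace all of the perturbation theory.

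We take as known the formulation of inverse scattering in Section \ref{sec:ist} and two classical formulas for parabolic cylinder functions. No asymptotic result for a nonlinear equation is used.

\subsection{Notations}
We write $\|\cdot\|_p$ for the $L^p$ norm and $H^{k,j}=\{f\in H^k(\R):x^jf\in L^2\}$. For a $2\times2$ matrix, $|A|$ is the operator norm and $A^*$ is the adjoint. The off-diagonal matrix units are $E_{12}$ and $E_{21}$, and $\sigma_1=E_{12}+E_{21}$, $\sigma_3=\operatorname{diag}(1,-1)$. Put
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\!\sharp}=\begin{pmatrix}\bar d&-\bar c\\-\bar b&\bar a\end{pmatrix}.
\]
This operation is antilinear, multiplicative and isometric. If $\det A=1$, then $A^\sharp=(A^*)^{-1}$. In that case $|A^{-1}|=|A|$, and $A=A^\sharp$ means that $A$ is unitary. We call a matrix function $H$ \emph{symmetric} if
\[
H(\bar z)=H(z)^\sharp,\qquad H(-z)=\sigma_1H(z)\sigma_1 .
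\]
We write $[H]=\lim z(H(z)-I)$, the limit being taken along $z=i\eta$, $\eta\to+\infty$. Thus $[H_1H_2]=[H_1]+[H_2]$.

Jump contours are oriented from left to right, and the subscripts $+$ and $-$ denote limits from above and below. Every bounded analytic function is understood to have continuous boundary values except at finitely many points.

Unless stated otherwise, $t\ge1$. Implied constants, and a small constant $c_0>0$, may depend on $\|r\|_{H^1}$ and on the discrete scattering data. They may also depend on the parameters $K$ and $\mathrm v$ that specify a region.

\subsection{The Riemann--Hilbert problem and inverse scattering}\label{sec:ist}
The spectral problem for \eqref{mkdv} is $\Psi_x=(-iz\sigma_3+iu\sigma_1)\Psi$. Let $1/\breve a$ be the transmission coefficient of $u_0$, and let $\calZ$ be the set of zeros of $\breve a$ in $\C^+$. This set is invariant under $p\mapsto-\bar p$. Define
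\begin{equation}\label{theta}
\theta(z)=xz+4tz^3,\qquad v(\xi+i\eta)=4\eta^2-12\xi^2,\qquad\text{so that}\quad \Imag\theta(z)=(x-v(z)t)\Imag z .
\end{equation}

\begin{definition}
The datum $u_0$ is \emph{generic} if $\breve a$ has no real zeros, if its zeros are simple and form a finite set
\[
\calZ=\{z_\ell,-\bar z_\ell:1\le\ell\le N\},\qquad z_\ell=\xi_\ell+i\eta_\ell,\quad\xi_\ell\ge0,
\]
and if the velocities $v_\ell=v(z_\ell)$ are distinct.
\end{definition}

A generic $u_0\in H^{2,1}$ has a reflection coefficient $r\in H^{1,2}\subset L^1$, see \cite{Z98}, and nonzero norming constants $c_p$, $p\in\calZ$. They satisfy $r(-z)=-\overline{r(z)}$ and $c_{-\bar p}=-\overline{c_p}$.

\begin{problem}\label{rhp}
Find a matrix $M(z)=M(z;x,t)$, meromorphic in $\C\setminus\R$ and continuous up to $\R$ from each side, such that:
\begin{enumerate}
\item[(i)] $M(z)\to I$ as $z\to\infty$.
\item[(ii)] $M_+=M_-V$ on $\R$, where $V=\begin{pmatrix}1+|r|^2&\bar re^{-2i\theta}\\re^{2i\theta}&1\end{pmatrix}$.
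\item[(iii)] The poles of $M$ are simple and lie at $p$ and $\bar p$, $p\in\calZ$. With $C_p=ic_pe^{2i\theta(p)}$,
\[
\Res_pM=\lim_{z\to p}C_p\,ME_{21},\qquad\Res_{\bar p}M=-\lim_{z\to\bar p}\overline{C_p}\,ME_{12}.
\]
\end{enumerate}
\end{problem}

By inverse scattering theory \cite{BC,Z89,Z98}, this problem is solvable for all $(x,t)$, and
\begin{equation}\label{recon}
u(x,t)=2[M]_{12}
\end{equation}
is real and continuous and solves \eqref{mkdv} in the sense of distributions. This is the Beals--Coifman solution studied in \cite{CL}.

The condition at $p$ says that $M\cdot(I-C_pE_{21}/(z-p))$ is analytic there, and similarly at $\bar p$. Hence $\det M$ has no poles, and $M\widetilde M^{-1}$ has no pole at a point where $M$ and $\widetilde M$ obey the same residue condition, provided $\det\widetilde M=1$. By Liouville's theorem $\det M=1$ and $M$ is unique. By uniqueness $M$ is symmetric.

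\subsection{Single soliton and single breather solution}
Let $r=0$ and $\calZ=\{p,-\bar p\}$, with $p=\xi+i\eta$ and $c_p=c$. Write $2\theta(p)=\nu_1+i\nu_2$, that is,
\[
\nu_1=2\xi\bigl(x+4(\xi^2-3\eta^2)t\bigr),\qquad\nu_2=2\eta\bigl(x-v(p)t\bigr).
\]
If $\xi=0$, then $c$ is imaginary and \eqref{recon} is the soliton
\begin{equation}\label{soliton}
u=2\eta\,\sgn(\Imag c)\,\sech(-\nu_2+\omega),\qquad\omega=\log\frac{|c|}{2\eta}.
\end{equation}
If $\xi>0$, it is the breather
\begin{equation}\label{breather}
u=-4\frac\eta\xi\,\frac{\xi\cosh\varphi_2\sin\varphi_1+\eta\sinh\varphi_2\cos\varphi_1}{\cosh^2\varphi_2+(\eta/\xi)^2\cos^2\varphi_1},\qquad
\varphi_j=\nu_j+\omega_j,\quad e^{i\omega_1-\omega_2}=-\frac{\xi c}{2\eta p}.
\end{equation}

These formulas are classical \cite{Wa}, and we check the constants. The first row of $M$ is $\bigl(1+\sum\mathbf a_p/(z-p),\ \sum\mathbf b_p/(z+p)\bigr)$, where $\sum\mathbf a_p$ is imaginary and $\sum\mathbf b_p$ is real by symmetry. With $T_{pp'}=C_p/(p+p')$, the residue conditions read $\mathbf a=T\mathbf b$ and $\mathbf b=T\mathbf a-C$. So $(I+T)(\mathbf a-\mathbf b)=C$, and since $\partial_xC_p=2ipC_p$,
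\[
u=-2\Real\sum_p\bigl((I+T)^{-1}C\bigr)_p=-2\partial_x\arg\det(I+T).
\]
The determinant equals $1+ce^{-\nu_2}/(2\eta)$ in the first case and $2e^{-\varphi_2}(\cosh\varphi_2-i(\eta/\xi)\cos\varphi_1)$ in the second.

\subsection{Main results}
For $w\in\R$ define
\[
\delta_w(z)=\exp\Bigl(\frac1{2\pi i}\int_{\{12s^2<-w\}}\frac{\log(1+|r(s)|^2)}{s-z}\,ds\Bigr),\qquad
\psi_w(z)=\prod_{p\in\calZ,\ v(p)>w}\frac{z-\bar p}{z-p}.
\]
In particular $\delta_w=1$ for $w\ge0$. For $x<0$ put
\[
z_0=\sqrt{\frac{-x}{12t}},\qquad\tau=tz_0^3,\qquad\kappa=-\frac1{2\pi}\log(1+|r(z_0)|^2).
\]

\begin{theorem}\label{main}
Let $u_0\in H^{2,1}(\R)$ be generic, with $v_\ell\ne0$ for all $\ell$, and let $u$ be the solution \eqref{recon}. Let $u_\ell$ be the soliton \eqref{soliton} or the breather \eqref{breather} with eigenvalue $z_\ell$ and norming constant
\[
\tilde c_\ell=c_{z_\ell}\,\delta_{v_\ell}(z_\ell)^{-2}\,\psi_{v_\ell}(z_\ell)^{-2},
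\]
and let $m^{(\ell)}$ be the solution of Problem \ref{rhp} that belongs to $u_\ell$. Then
\[
u(x,t)=\sum_{\ell=1}^Nu_\ell(x,t)+R(x,t),
\]
where the radiation $R$ behaves as follows for $t\ge1$.
\begin{enumerate}
\item[(i)] \emph{Soliton region (Region III).} If $x\ge\mathrm vt$ with $\mathrm v>0$, then $|R(x,t)|\lesssim t^{-1}$.
\item[(ii)] \emph{Self-similar region (Region II).} If $|x|\le Kt^{1/3}$, then
\[
R(x,t)=\frac1{(3t)^{1/3}}P\Bigl(\frac x{(3t)^{1/3}}\Bigr)+\bigO(t^{-1/2}),
\]
where $P$ is a real solution of the Painlev\'e II equation $P''(y)-yP(y)+2P(y)^3=0$ that depends only on $r(0)$.
\item[(iii)] \emph{Oscillatory region (Region I).} If $x=\mathrm vt$ with $\mathrm v<0$, then
\[
R(x,t)=u_{as}(x,t)+\bigO\bigl((z_0t)^{-3/4}\bigr).
\]
Here $u_{as}=0$ if $r(z_0)=0$. Otherwise let $\Theta=16\tau-\kappa\log(192\tau)+\phi(z_0)$, where
\begin{align*}
\phi(z_0)={}&\arg\Gamma(i\kappa)-\frac\pi4-\arg r(z_0)-\frac1\pi\int_{-z_0}^{z_0}\log\Bigl(\frac{1+|r(s)|^2}{1+|r(z_0)|^2}\Bigr)\frac{ds}{s-z_0}\\
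&-4\sum_{p\in\calZ,\ v(p)>\mathrm v}\arg(z_0-p).
\end{align*}
\begin{enumerate}
\item[(a)] If $\mathrm v=v_\ell$ is the velocity of a breather, then
\[
u_{as}=\Bigl(\frac{|\kappa|}{3tz_0}\Bigr)^{1/2}\Real\Bigl(e^{i\Theta}m^{(\ell)}_{11}(z_0)^2+e^{-i\Theta}m^{(\ell)}_{12}(z_0)^2\Bigr).
\]
\item[(b)] If $\mathrm v\ne v_\ell$ for all $\ell$, then $u_{as}=\bigl(|\kappa|/(3tz_0)\bigr)^{1/2}\cos\Theta$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{CL}, except that the error in (ii) is there $\bigO(t^{2/(3p)-1/2})$ with $4<p<\infty$. The function called $\delta$ in \cite{CL} is our product $\delta_{v_\ell}\psi_{v_\ell}$. We have corrected some misprints in the arXiv text. The Painlev\'e equation contains $yP$ rather than $yP'$, the amplitude contains $|\kappa|$, and the integral in $\phi$ has a minus sign. The four terms of case (a) are combined here into a real part, with the factor $2$ of \eqref{recon} and the modulus $|\kappa|^{1/2}$ of the parabolic cylinder coefficient restored. Finally, the factor $i$ in $C_p$ is needed for $u$ to be real when $c_{-\bar p}=-\overline{c_p}$, and it yields the soliton and breather formulas of \cite{CL}.
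\end{remark}

\begin{remark}
The proof also gives the estimates \eqref{uniformI} and \eqref{uniformIII}, which are uniform in $x$ and together with (ii) cover the whole line. The function $P$ is identified in Remark \ref{airy}. Chen and Liu go on to treat rougher data by a separate approximation argument, which we do not revisit.
\end{remark}

\section{Conjugation}

In this section we remove the poles and prove the uniform bound. We begin with the reflectionless problem.

\begin{lemma}\label{lem:S}
If $r=0$, Problem \ref{rhp} has a solution $S$ for every choice of constants with $c_{-\bar p}=-\overline{c_p}$. It is unitary on $\R$, and its residues are bounded by a constant that depends only on $\calZ$.
\end{lemma}

\begin{proof}
The residues in each row satisfy a square linear system. A solution of the homogeneous system is a rational row $(f,g)$ that vanishes at infinity and obeys the residue conditions. The residue of $f(z)\overline{f(\bar z)}+g(z)\overline{g(\bar z)}$ at $p$ is
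\[
C_p\,g(p)\overline{f(\bar p)}-g(p)\,C_p\overline{f(\bar p)}=0,
\]
and likewise at $\bar p$. So this function is zero. On $\R$ it equals $|f|^2+|g|^2$, whence $f=g=0$ and $S$ exists.

On $\R$ we have $S=S^\sharp$ and $\det S=1$, so $S$ is unitary. The entries of $S-I$ lie in the span of the functions $(z-p)^{-1}$ and $(z-\bar p)^{-1}$. The supremum over $\R$ is a norm on this fixed finite-dimensional space, so it controls the residues.
\end{proof}

The matrices $\delta_w^{\sigma_3}$ and $\psi_w^{\sigma_3}$ are symmetric. In each half-plane $\log|\delta_w|^2$ is, up to sign, a Poisson integral, so $|\delta_w|^{\pm2}\le1+\|r\|_\infty^2$. Let $S_w$ be the reflectionless solution with eigenvalues $\calZ$ and norming constants $c_p\delta_w(p)^{-2}$.

\begin{lemma}\label{lem:sep}
Fix $\mathrm v\in\R$, and suppose that $x/t$ is at least as close to $\mathrm v$ as to any $v_\ell$. Let $m$ be the reflectionless solution with eigenvalues $\{p\in\calZ:v(p)=\mathrm v\}$ and norming constants $c_p\delta_w(p)^{-2}\psi_{\mathrm v}(p)^{-2}$. (If this set is empty, $m=I$.) Then, with $\varepsilon=e^{-c_0(t+|x|)}$ and uniformly in $w$,
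\[
S_w=m\,\psi_{\mathrm v}^{\sigma_3}+\bigO(\varepsilon)\quad\text{on }\R,\qquad[S_w]_{12}=[m]_{12}+\bigO(\varepsilon).
\]
\end{lemma}

\begin{proof}
The symmetric rational matrix $D=S_w\psi_{\mathrm v}^{-\sigma_3}m^{-1}$ tends to $I$, and it is regular at the points $p$ with $v(p)=\mathrm v$. At any other $p\in\calZ$ the factor $m^{-1}$ is bounded, by Lemma \ref{lem:S}. Also $x-v(p)t$ has the sign of $\mathrm v-v(p)$ and has modulus $\gtrsim t+|x|$. The columns of $S_w$ satisfy
\[
\Res_pS_w^{(1)}=C_p\,\delta_w(p)^{-2}\,S_w^{(2)}(p),
\]
and both $\Res_pS_w^{(1)}$ and $S_w^{(2)}(p)$ are bounded.

If $v(p)<\mathrm v$, then $|C_p|\lesssim\varepsilon$ by \eqref{theta}, so $\Res_pS_w^{(1)}=\bigO(\varepsilon)$. If $v(p)>\mathrm v$, then $|C_p|^{-1}\lesssim\varepsilon$, so $S_w^{(2)}(p)=\bigO(\varepsilon)$. In this second case $S_w^{(1)}/\psi_{\mathrm v}$ is regular at $p$, and the pole lies in $S_w^{(2)}\psi_{\mathrm v}$. Thus all poles of $D$ are simple with residues $\bigO(\varepsilon)$. Hence $[D]=\bigO(\varepsilon)$, and $D=I+\bigO(\varepsilon)$ on $\R$.
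\end{proof}

\begin{corollary}\label{cor:sum}
For all $x\in\R$ we have $2[S_{x/t}]_{12}=\sum_\ell u_\ell+\bigO\bigl((t+|x|)^{-1}\bigr)$.
\end{corollary}

\begin{proof}
We may assume $N\ge1$. Apply Lemma \ref{lem:sep} with $w=x/t$ and with $\mathrm v$ the velocity $v_\ell$ nearest to $x/t$. The terms $u_k$ with $k\ne\ell$ are $\bigO(\varepsilon)$. The function $2[m]_{12}$ is $u_\ell$ with $\delta_{v_\ell}(z_\ell)$ replaced by $\delta_{x/t}(z_\ell)$. Now $\log\delta_w(z_\ell)$ is bounded in $w$ and Lipschitz near $w=v_\ell\ne0$, so the phases $\omega$, $\omega_1$, $\omega_2$ change by $\bigO(\min(1,|x/t-v_\ell|))$. By \eqref{soliton} and \eqref{breather},
\[
|2[m]_{12}-u_\ell|\lesssim t^{-1}|x-v_\ell t|\,e^{-2\eta_\ell|x-v_\ell t|}\lesssim(t+|x|)^{-1}.\qedhere
\]
\end{proof}

We now return to $M$. We shall use two settings:
\begin{itemize}
\item[(A)] $x<0$, with $w=x/t$ and $a=z_0$;
\item[(B)] $x\ge-Kt^{1/3}$, with $w=0$ and $a=0$.
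\end{itemize}
Write $\delta=\delta_w$ and $S=S_w$. In setting (A),
\[
\delta(z)=\Bigl(\frac{z-a}{z+a}\Bigr)^{i\kappa}e^{\chi(z)},\qquad
\chi(z)=\frac1{2\pi i}\int_\R\frac{g(s)\,ds}{s-z},\qquad
g=\mathbf 1_{(-a,a)}\log\frac{1+|r|^2}{1+|r(a)|^2},
\]
with the principal branch of the power. In setting (B) we read the power as $1$ and $\chi$ as $0$. Define
\[
\calE(z)=\Bigl(\Bigl(\frac{z-a}{z+a}\Bigr)^{-2i\kappa}e^{2i\theta(z)}\Bigr)^{\pm1}\qquad\text{for }\Imag z\ge0,\quad\pm(|\Real z|-a)>0,
\]
taking limits from above on $\R$. On $\R$ define the nilpotent matrix
\[
F=\begin{cases}re^{-2\chi}\,SE_{21}S^{-1},&|z|>a,\\[4pt]
\dfrac{\bar re^{2\chi_+}}{1+|r|^2}\,SE_{12}S^{-1},&|z|<a.\end{cases}
\]
Derivatives of $F$ are taken on each component of $\R\setminus\{\pm a\}$.

\begin{proposition}\label{prop:G}
The matrix $G=M\delta^{-\sigma_3}S^{-1}$ is symmetric and analytic in $\C\setminus\R$. It has determinant $1$ and tends to $I$ at infinity. Moreover
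\begin{gather}
u=2[S]_{12}+2[G]_{12},\label{uG}\\
\mu:=G_+(I-\calE F)\quad\text{satisfies}\quad\mu=\mu^\sharp\quad\text{on }\R,\label{mu}\\
\sup_{\C\setminus\R}|G|\le1+\|r\|_\infty,\qquad|F|\lesssim|r|,\qquad\|F'\|_2\lesssim1.\label{bounds}
\end{gather}
\end{proposition}

\begin{proof}
The matrices $M\delta^{-\sigma_3}$ and $S$ obey the same residue conditions, so $G$ has no poles. Since $[\delta^{\sigma_3}]$ is diagonal, \eqref{uG} follows from \eqref{recon}.

On $\R$ we have $|\delta_+\delta_-|=1$. The quotient $\delta_+/\delta_-$ is $1+|r|^2$ on $(-a,a)$ and $1$ elsewhere. With $\varrho=re^{2i\theta}/(\delta_+\delta_-)$, multiplying out gives
\[
\delta_-^{\sigma_3}V\delta_+^{-\sigma_3}=L^*L,\qquad
L=\begin{cases}I+\varrho E_{21},&|z|>a,\\I+\bar\varrho E_{12},&|z|<a.\end{cases}
\]
As $S$ is unitary and $SLS^{-1}=I+\calE F$, we get $G_+=G_-(I+\calE F)^*(I+\calE F)$. This is \eqref{mu}, because $G_-=G_+^\sharp$ and $(I+\calE F)^*=(I-\calE F)^\sharp$.

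It follows that $\mu$ is unitary, so $|G_+|=|L|\le1+\|r\|_\infty$. For each fixed $(x,t)$ the function $G$ is bounded in $\C^+$. The maximum principle for bounded analytic functions extends the estimate to $\C^+$, and symmetry extends it to $\C^-$.

Since $|r|$ is even, $g$ vanishes at $\pm a$. So $g\in H^1(\R)$ and $\|g'\|_2\le\|r'\|_2$. The Cauchy projection is a bounded Fourier multiplier, hence $\chi_+\in H^1$ and $\|\chi_+'\|_2\le\|r'\|_2$. Also $\Real\chi_+=g/2$ is bounded, and $\|S'\|_2\lesssim1$ by Lemma \ref{lem:S}. The bounds on $F$ follow.
\end{proof}

\section{Contour deformation}

By \eqref{uG} and Corollary \ref{cor:sum}, it remains to find $[G]_{12}$. We do this with two lemmas about integrals. The first is Cauchy's formula.

\begin{lemma}\label{lem:cauchy}
Let $\Sigma\subset\C^+$ be a finite, possibly empty, union of non-vertical rays that start on $\R$. Let $H$ be bounded and analytic in $\C^+\setminus\Sigma$, with $H(i\eta)\to I$ as $\eta\to+\infty$ and $H_+-H_-\in L^1(\Sigma)$. Suppose that $W\in L^1(\R)$ and that $H_+-W$ is $\sharp$-invariant on $\R$. Then
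\[
[H]=\frac i{2\pi}(A-A^\sharp),\qquad\text{where}\quad A=\int_\R W\,dz+\int_\Sigma(H_+-H_-)\,dz .
\]
\end{lemma}

\begin{proof}
Extend $H$ by $H(\bar z)=H(z)^\sharp$. Its additive jump $J$ on $\R\cup\Sigma\cup\overline\Sigma$ equals $W-W^\sharp$ on $\R$ and satisfies $J(\bar z)=-J(z)^\sharp$. So $\int J\,dz=A-A^\sharp$. We claim that
\begin{equation}\label{cauchy}
H(z)=I+\frac1{2\pi i}\int\frac{J(s)}{s-z}\,ds .
\end{equation}
The difference of the two sides satisfies the Cauchy--Riemann equations in the sense of distributions, so it is entire. Its averages over unit discs are bounded, because $J\in L^1$. Hence it is constant, and it tends to $0$ along the imaginary axis. Now let $z=i\eta\to i\infty$ in \eqref{cauchy} and use dominated convergence.
\end{proof}

The second lemma produces the error terms of Theorem \ref{main}. Let
\[
\Omega=\bigl\{0<\Imag z<\bigl||\Real z|-a\bigr|\bigr\},\qquad\Lambda=\bigl\{\Imag z=\bigl||\Real z|-a\bigr|\bigr\},
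\]
with $\Lambda$ oriented from left to right. The set $\Omega$ consists of two sectors of opening $\pi/4$ and, if $a>0$, the triangle with vertices $\pm a$ and $ia$. Each straight piece of $\Lambda$ has one real endpoint. Given $f$ on $\R$, let $f^\circ$ be the function on $\Lambda$ that is constant on each piece and equals the limit of $f$ at that endpoint, taken from the side lying under the piece.

\begin{lemma}\label{lem:freeze}
Let $f\in L^1(\R)$ belong to $H^1$ on each component of $\R\setminus\{\pm a\}$, and let $h$ be bounded and analytic in $\Omega$. Then for all $t>0$,
\[
\Bigl|\int_\R fh\calE\,dz-\int_\Lambda f^\circ h\calE\,dz\Bigr|\lesssim\|f'\|_2\|h\|_\infty\times
\begin{cases}(z_0t)^{-3/4}&\text{in setting (A)},\\t^{-1/4}(t^{1/3}+|x|)^{-3/4}&\text{in setting (B)}.\end{cases}
\]
\end{lemma}

\begin{proof}
For $|s|>a$ let $\gamma_s$ be the ray $s+(\sgn s+i)\eta$, $\eta\ge0$. For $|s|<a$ let $\gamma_s$ be the segment from $s$ to $ia$. Put $\Phi(s)=\int_{\gamma_s}h\calE\,dz$, integrating away from $s$. We parametrize these paths by $\eta=\Imag z$, so that $|dz|\le\sqrt2\,d\eta$, and we write $\xi=\Real z$.

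In setting (A) let $d=\bigl||s|-z_0\bigr|$. Here $\Imag\theta=4t\eta\bigl(3(\xi^2-z_0^2)-\eta^2\bigr)$. On a ray $|\xi|-z_0=d+\eta$, so $\Imag\theta\ge24tz_0\eta(d+\eta)$. On a segment $z_0-|\xi|\ge\max(d,\eta)$, so $-\Imag\theta\ge6tz_0\eta(d+\eta)$. The power in $\calE$ is bounded above and below. Therefore
\[
|\calE|\lesssim e^{-12tz_0\eta(d+\eta)}\quad\text{on }\gamma_s,\qquad
|\Phi(s)|\lesssim\frac{\|h\|_\infty}{(z_0t)^{1/2}+z_0td}.
\]
In setting (B) we have $|\xi|=|s|+\eta$, so
\begin{equation}\label{phaseB}
\Imag\theta\ge\eta(x+12ts^2+8t\eta^2)\ge\eta(t^{1/3}+|x|+12ts^2)-C_K .
\end{equation}
The last step uses $|x|-x\le2Kt^{1/3}$ and $8b^3\ge(2K+1)b-C_K$ for $b=t^{1/3}\eta\ge0$. Therefore
\[
|\Phi(s)|\lesssim\frac{\|h\|_\infty}{t^{1/3}+|x|+ts^2}.
\]
In both settings, squaring and integrating bounds $\|\Phi\|_2$ by a constant times $\|h\|_\infty$ times the factor in the statement.

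By Cauchy's theorem, $\Phi'=-h\calE$ on each component of $\R\setminus\{\pm a\}$. Integrate $-\int f\Phi'$ by parts on each component. The boundary terms vanish at infinity, and those at $\pm a$ add up to $\int_\Lambda f^\circ h\calE\,dz$. The remaining term is $\int f'\Phi$, whose modulus is at most $\|f'\|_2\|\Phi\|_2$.
\end{proof}

We apply this lemma entry by entry to matrix products $h_1Fh_2$, with $h_1$ and $h_2$ bounded and analytic in $\Omega$.

\section{The localized Riemann--Hilbert problem}

In this section we work in setting (A). The frozen integral in Lemma \ref{lem:freeze} will be cancelled by the jumps of the classical parabolic cylinder model \cite{Its,DZ93,BJM}. Its construction is recalled in Appendix \ref{app}.

\begin{lemma}\label{lem:pc}
Let $q\in\C$ and $\kappa=-\frac1{2\pi}\log(1+|q|^2)$. There is a bounded matrix $Y(\zeta)$, analytic off the lines $e^{\pm i\pi/4}\R$, with $\det Y=1$ and $Y(\bar\zeta)=Y(\zeta)^\sharp$, such that $Y_+=Y_-(I+n)$ with
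\[
n=q\,\zeta^{-2i\kappa}e^{i\zeta^2/2}E_{21}\quad\bigl(\arg\zeta=\tfrac\pi4\bigr),\qquad
n=\frac{\bar q}{1+|q|^2}\,\zeta^{2i\kappa}e^{-i\zeta^2/2}E_{12}\quad\bigl(\arg\zeta=\tfrac{3\pi}4\bigr).
\]
As $\zeta\to\infty$,
\[
Y(\zeta)=I+\frac1\zeta\begin{pmatrix}0&\beta\\-\bar\beta&0\end{pmatrix}+\bigO(\zeta^{-2}),\qquad
\beta=\frac{\sqrt{2\pi}\,e^{-i\pi/4}e^{-\pi\kappa/2}}{q\,\Gamma(-i\kappa)},\qquad|\beta|^2=|\kappa|,
\]
where $\beta=0$ if $q=0$. The bounds are uniform for $q$ in bounded sets.
\end{lemma}

We take
\begin{equation}\label{q}
\zeta=\sqrt{48tz_0}\,(z-z_0),\qquad q=r(z_0)\,e^{-2\chi(z_0)}(192\tau)^{i\kappa}e^{-16i\tau}.
\end{equation}
Since $\chi(z_0)$ is imaginary, $|q|=|r(z_0)|$, so the two meanings of $\kappa$ agree. Define the test matrix
\[
X(z)=Z(z)+\sigma_1Z(-z)\sigma_1-I,\qquad Z(z)=S(z_0)\,Y(\zeta)^{-1}S(z_0)^{-1}.
\]
It is symmetric and uniformly bounded. In $\C^+$ it is analytic off the set $\Sigma$ of the four rays that leave $\pm z_0$ at angles $\pi/4$ and $3\pi/4$. These rays contain $\Lambda$ and do not meet $\Omega$.

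\begin{proposition}\label{prop:test}
For all $x<0$ we have $[G]+[X]=\bigO\bigl((z_0t)^{-3/4}+|x|^{-1}\bigr)$.
\end{proposition}

\begin{proof}
By \eqref{mu}, Lemma \ref{lem:cauchy} applies to $H=GX$ with $W=\calE G_+FX$. By Lemma \ref{lem:freeze} and \eqref{bounds},
\[
A=\int_\Lambda\calE\,GF^\circ X_-\,dz+\int_\Sigma G\,(X_+-X_-)\,dz+\bigO\bigl((z_0t)^{-3/4}\bigr).
\]
Under $z\mapsto-\bar z$, each of $G$, $X$ and $\calE F^\circ$ transforms by $B\mapsto\sigma_1B^\sharp\sigma_1$. So it suffices to estimate the combined integrand on the two rays from $z_0$. Upper signs will refer to the angle $\pi/4$ and lower signs to $3\pi/4$. Put
\[
\calE_0=\bigl((192\tau)^{i\kappa}e^{-16i\tau}\zeta^{-2i\kappa}e^{i\zeta^2/2}\bigr)^{\pm1},\qquad\text{so that}\quad|\calE_0|\lesssim e^{-|\zeta|^2/2}.
\]
By the choice of $q$ we have $S(z_0)nS(z_0)^{-1}=\calE_0F(z_0\pm)$, and therefore $X_+-X_-=-\calE_0F(z_0\pm)Z_-$. The combined integrand is
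\begin{equation}\label{integrand}
G\,F(z_0\pm)\Bigl((\mathbf 1_\Lambda\calE-\calE_0)Z_-+\mathbf 1_\Lambda\calE\,\sigma_1\bigl(Z(-z)-I\bigr)\sigma_1\Bigr).
\end{equation}

Let $\epsilon=(z-z_0)/z_0=\zeta/\sqrt{48\tau}$. We have the exact identities
\[
2\theta=-16\tau+\frac{\zeta^2}2\Bigl(1+\frac\epsilon3\Bigr),\qquad
\frac{z-z_0}{z+z_0}=\frac{\zeta}{\sqrt{192\tau}\,(1+\epsilon/2)}.
\]
On the part of the two rays that lies in $\Lambda$, they give
\[
\calE=\calE_0\,(1+\epsilon/2)^{\pm2i\kappa}e^{-|\zeta|^2\epsilon/6},\qquad\Real\epsilon\ge-1 .
\]
On the remaining part $|\epsilon|\ge\sqrt2$. Hence on both rays $|\mathbf 1_\Lambda\calE|\lesssim e^{-|\zeta|^2/3}$ and
\[
|\mathbf 1_\Lambda\calE-\calE_0|\lesssim|\epsilon|\,(1+|\zeta|^2)\,e^{-|\zeta|^2/3}.
\]
Also $|z+z_0|\ge z_0$ there, so $|Z(-z)-I|\lesssim\tau^{-1/2}$. Thus \eqref{integrand} is $\bigO(\tau^{-1/2}e^{-|\zeta|^2/4})$. Its integral in $z$ is bounded by a constant times $\tau^{-1/2}(z_0t)^{-1/2}=12/|x|$.
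\end{proof}

\section{Long-time asymptotics}

We can now read off the asymptotics in Region I.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Lemma \ref{lem:pc},
\[
[X]=-\frac{Q-\sigma_1Q\sigma_1}{\sqrt{48tz_0}},\qquad
Q=S(z_0)\begin{pmatrix}0&\beta\\-\bar\beta&0\end{pmatrix}S(z_0)^{-1}.
\]
Here $Q_{12}=\beta S_{11}(z_0)^2+\bar\beta S_{12}(z_0)^2$, and $Q_{21}=-\overline{Q_{12}}$ because $Q=Q^\sharp$. Combining \eqref{uG}, Corollary \ref{cor:sum} and Proposition \ref{prop:test}, we obtain, uniformly for $x<0$,
\begin{equation}\label{uniformI}
R=\frac{\Real\bigl(\beta S_{11}(z_0)^2+\bar\beta S_{12}(z_0)^2\bigr)}{\sqrt{3tz_0}}+\bigO\bigl((z_0t)^{-3/4}+|x|^{-1}\bigr).
\end{equation}

Now let $x=\mathrm vt$. Then $|x|^{-1}\lesssim(z_0t)^{-3/4}$. By Lemma \ref{lem:sep}, up to exponentially small errors,
\[
S_{11}(z_0)=m_{11}(z_0)\,\psi_{\mathrm v}(z_0),\qquad S_{12}(z_0)=m_{12}(z_0)\,\overline{\psi_{\mathrm v}(z_0)},
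\]
where $m=m^{(\ell)}$ in case (a) and $m=I$ in case (b). If $r(z_0)\ne0$, then \eqref{q} gives
\[
\arg\beta=\arg\Gamma(i\kappa)-\frac\pi4-\arg r(z_0)+2\Imag\chi(z_0)-\kappa\log(192\tau)+16\tau .
\]
Finally,
\[
2\Imag\chi(z_0)=-\frac1\pi\int_{-z_0}^{z_0}\frac{g(s)\,ds}{s-z_0},\qquad
\psi_{\mathrm v}(z_0)^2=\exp\Bigl(-4i\sum_{v(p)>\mathrm v}\arg(z_0-p)\Bigr).
\]
Hence $\beta\,\psi_{\mathrm v}(z_0)^2=|\kappa|^{1/2}e^{i\Theta}$, and both formulas for $u_{as}$ follow.
\end{proof}

\section{Regions II--III}

Both regions belong to setting (B). Here $\calE=e^{2i\theta}$, and $F=rSE_{21}S^{-1}$ is continuous at $0$. We write $\lambda=(3t)^{1/3}$ and $y=x/\lambda$. Region III comes first, since its estimate is used in Region II.

\subsection{Region III}
Let $y\ge1$ and $\eta_*=\sqrt{x/(12t)}$. If $h$ is bounded and analytic in all of $\C^+$, we may move $\Lambda$ to the line $\Imag z=\eta_*$. Indeed, $\Imag\theta(\xi+i\eta)\ge8t\eta_*\xi^2$ for $\eta_*\le\eta\le|\xi|$. For $f\in H^1\cap L^1$, Lemma \ref{lem:freeze} becomes
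\begin{equation}\label{line}
\int_\R fhe^{2i\theta}dz=f(0)\int_{\Imag z=\eta_*}he^{2i\theta}dz+\bigO\bigl(\|f'\|_2\|h\|_\infty\,t^{-1/4}x^{-3/4}\bigr).
\end{equation}
On that line $\Imag\theta=\eta_*(\frac23x+12t\xi^2)$, so
\begin{equation}\label{gauss}
\int_{\Imag z=\eta_*}|e^{2i\theta}|\,|dz|=\frac{\sqrt\pi}{2\lambda}\,y^{-1/4}e^{-\frac23y^{3/2}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Apply Lemma \ref{lem:cauchy} to $H=G$ with $W=e^{2i\theta}G_+F$, and estimate $A$ by \eqref{line}, \eqref{gauss} and \eqref{bounds}. Since $S_{x/t}=S_0$ for $x>0$, Corollary \ref{cor:sum} and \eqref{uG} give
\begin{equation}\label{uniformIII}
|R(x,t)|\lesssim t^{-1/4}x^{-3/4}+t^{-1/3}e^{-\frac23y^{3/2}},\qquad y\ge1 .
\end{equation}
For $x\ge\mathrm vt$ the right side is $\bigO(t^{-1})$. The points with $x\ge\mathrm vt$ and $y\le1$ have bounded $t$, and there Lemma \ref{lem:freeze} and \eqref{phaseB} show that $R$ is bounded.
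\end{proof}

\subsection{Region II}
Let $|y|\le K$. Lemma \ref{lem:sep} applies with $\mathrm v=0$ once $t$ is large, and $m=I$ because no $v_\ell$ vanishes. By symmetry $\psi_0(0)=\pm1$. Hence
\begin{equation}\label{smallII}
F(0)=r(0)E_{21}+\bigO(e^{-c_0t}),\qquad[S]_{12}=\bigO(e^{-c_0t}),\qquad u_\ell=\bigO(e^{-c_0t}).
\end{equation}
For bounded $t$ these estimates are trivial.

Set $k=\lambda z$, and let $\hat G(k)=G(k/\lambda)$ and $\hat F(k)=F(k/\lambda)$. The phase becomes $\vartheta(k)=yk+\frac43k^3$. This is $\theta$ at the point $(y,1/3)$, and it no longer depends on $t$. With $U(y,t)=\lambda u(\lambda y,t)$, we have
\begin{equation}\label{scaled}
\|\hat F'\|_2\lesssim t^{-1/6},\qquad U(y,t)=2[\hat G]_{12}+\bigO(\lambda e^{-c_0t}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Fix $y$ and two times $t_1\le t_2$, and label the corresponding objects by $1$ and $2$. Let $H=\hat G_1\hat G_2^{-1}$. By \eqref{mu}, $H_+$ is the sum of the $\sharp$-invariant matrix $\hat\mu_1\hat\mu_2^{-1}$ and
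\[
W=\hat G_{1+}\bigl(e^{2i\vartheta}(\hat F_1-\hat F_2)+e^{4i\vartheta}\hat F_1\hat F_2\bigr)\hat G_{2+}^{-1}.
\]
The amplitudes $\hat F_1-\hat F_2$ and $\hat F_1\hat F_2$ are $\bigO(e^{-c_0t_1})$ at $k=0$, by \eqref{smallII} and $E_{21}^2=0$. Their derivatives are $\bigO(t_1^{-1/6})$ in $L^2$. By \eqref{phaseB}, $e^{2i\vartheta}$ is bounded in $\Omega$ and integrable on $\Lambda$. We apply Lemma \ref{lem:freeze} at the point $(y,1/3)$, putting one factor $e^{2i\vartheta}$ of the second term into $h$. This gives $\int_\R W\,dk=\bigO(t_1^{-1/6})$. By Lemma \ref{lem:cauchy} and \eqref{scaled},
\[
|U(y,t_1)-U(y,t_2)|\lesssim t_1^{-1/6}.
\]
So $U(\cdot,t)$ converges locally uniformly to a real continuous function $P$, with error $\bigO(t^{-1/6})$. Together with \eqref{smallII}, this is the asserted formula for $R$. The same comparison applies when the labels $1$ and $2$ refer to two different solutions with equal $r(0)$. Hence $P$ depends only on $r(0)$.

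It remains to derive the equation for $P$. In the variables $(y,t)$, equation \eqref{mkdv} reads
\[
3t\,U_t+(U_{yy}-yU+2U^3)_y=0 .
\]
Pair this with a test function $\varphi(y)$, integrate against $dt/t$ over $[T,2T]$, and let $T\to\infty$. The first term tends to zero, so the distribution $P''-yP+2P^3$ is a constant. Multiplying \eqref{uniformIII} by $\lambda$ and letting $t\to\infty$ with $y$ fixed, we find $|P(y)|\lesssim e^{-\frac23y^{3/2}}$ for $y\ge1$. Pairing with $\varphi(\cdot-j)$ and letting $j\to+\infty$ shows that the constant is zero. Thus $P$ is smooth and solves the Painlev\'e II equation.
\end{proof}

\begin{remark}\label{airy}
The same estimates identify $P$ as the solution with
\[
P(y)=\bigl(-ir(0)+\bigO(y^{-3/4})\bigr)\Ai(y),\qquad y\to+\infty .
\]
To see this, let $y\ge4$ and $\Imag k=\sqrt y/2\ge1$. Write $\hat G(k)$ by \eqref{cauchy}, and apply \eqref{line} at the point $(y,1/3)$ to the amplitudes $\hat F(s)/(s-k)$ and $\hat F(s)/(s-\bar k)$. This gives $\hat G(k)=I+\bigO(y^{-3/4})$. Along this line $\int e^{2i\vartheta}dk=\pi\Ai(y)$, and $\int|e^{2i\vartheta}||dk|\lesssim\Ai(y)$ by \eqref{gauss}. A second use of \eqref{line} gives
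\[
\int_\R e^{2i\vartheta}\hat G_+\hat F\,dk=\pi\Ai(y)\bigl(I+\bigO(y^{-3/4})\bigr)\hat F(0)+\bigO(t^{-1/6}).
\]
Now apply Lemma \ref{lem:cauchy}, let $t\to\infty$, and recall that $r(0)$ is imaginary.
\end{remark}

\appendix
\section{The parabolic cylinder model}\label{app}

We recall the classical proof of Lemma \ref{lem:pc}, in order to fix the constants. It uses two formulas for the entire functions $D_\nu$, from \cite[\S\S16.5, 16.511]{WW}:
\begin{gather}
D_\nu(w)=w^\nu e^{-w^2/4}\bigl(1+\bigO(w^{-2})\bigr),\qquad w\to\infty,\quad|\arg w|\le\pi/2,\label{Dasy}\\
D_\nu(w)=e^{i\pi\nu}D_\nu(-w)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,e^{i\pi(\nu+1)/2}D_{-\nu-1}(-iw).\label{Dcon}
\end{gather}
The first is uniform for bounded $\nu$.

If $q=0$, take $Y=I$. Otherwise $|\beta|^2=-\kappa$, because $|\Gamma(i\kappa)|^2=\pi/(\kappa\sinh\pi\kappa)$. Let $d=\zeta^{-i\kappa}e^{i\zeta^2/4}$ and
\[
\Psi(\zeta)=\begin{pmatrix}
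e^{-3\pi\kappa/4}D_{i\kappa}(e^{-3i\pi/4}\zeta)&\beta e^{\pi(\kappa-i)/4}D_{-i\kappa-1}(e^{-i\pi/4}\zeta)\\[3pt]
-\bar\beta e^{-3\pi(\kappa+i)/4}D_{i\kappa-1}(e^{-3i\pi/4}\zeta)&e^{\pi\kappa/4}D_{-i\kappa}(e^{-i\pi/4}\zeta)
\end{pmatrix}.
\]
In the three sectors of $\C^+$, listed from right to left, define $Y$ to be
\[
\Psi\,(I-qE_{21})\,d^{\sigma_3},\qquad\Psi\,d^{\sigma_3},\qquad\Psi\Bigl(I-\frac{\bar q}{1+|q|^2}E_{12}\Bigr)d^{\sigma_3},
\]
and set $Y(\bar\zeta)=Y(\zeta)^\sharp$. The jumps on the rays are then as required.

For real $\zeta$, formula \eqref{Dcon} with $w=e^{i\pi/4}\zeta$ and $\nu=i\kappa,\ i\kappa-1$ gives
\[
\Psi_{11}-q\Psi_{12}=\overline{\Psi_{22}},\qquad\Psi_{21}-q\Psi_{22}=-\overline{\Psi_{12}}.
\]
So $\Psi(I-qE_{21})$ is $\sharp$-invariant on $\R$. For $\zeta>0$ we have $|d|=1$. For $\zeta<0$ we have $|d|^{-2}=1+|q|^2$, and
\[
Y_+=\Psi\,(I-qE_{21})\begin{pmatrix}d&-\bar q\bar d\\qd&\bar d\end{pmatrix}.
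\]
In both cases $Y_+=Y_+^\sharp=Y_-$, so $Y$ has no jump on $\R$.

By analytic continuation, the second column of $Y$ is that of $\Psi d^{\sigma_3}$ for $-\pi/4<\arg\zeta<3\pi/4$, and the first column is that of $\Psi d^{\sigma_3}$ for $\pi/4<\arg\zeta<5\pi/4$. In these ranges \eqref{Dasy} gives the stated expansion, and reflection covers the remaining directions. Hence $Y$ is bounded, uniformly for bounded $q$, and $\det Y=1$ by Liouville's theorem.

\begin{thebibliography}{99}

\bibitem{BC} R. Beals and R. R. Coifman, \emph{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. \textbf{37} (1984), 39--90.

\bibitem{BJM} M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, \emph{Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 887--920.

\bibitem{CL} G. Chen and J. Liu, \emph{Soliton resolution for the modified KdV equation}, arXiv:1907.07115.

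\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer and X. Zhou, \emph{The Toda rarefaction problem}, Comm. Pure Appl. Math. \textbf{49} (1996), 35--83.

\bibitem{DZ93} P. Deift and X. Zhou, \emph{A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation}, Ann. of Math. (2) \textbf{137} (1993), 295--368.

\bibitem{DZ02} P. Deift and X. Zhou, \emph{A priori $L^p$ estimates for solutions of Riemann--Hilbert problems}, Int. Math. Res. Not. (2002); arXiv:math/0206224.

\bibitem{DZ03} P. Deift and X. Zhou, \emph{Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space}, Comm. Pure Appl. Math. \textbf{56} (2003), 1029--1077.

\bibitem{DMM} M. Dieng, K. D. T.-R. McLaughlin and P. D. Miller, \emph{Dispersive asymptotics for linear and integrable equations by the $\overline\partial$ steepest descent method}, arXiv:1809.01222.

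\bibitem{Do} Y. Do, \emph{A nonlinear stationary phase method for oscillatory Riemann--Hilbert problems}, Int. Math. Res. Not. (2011); arXiv:0910.2533.

\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, \emph{Asymptotic stability of solitons for mKdV}, Adv. Math. \textbf{299} (2016), 272--330.

\bibitem{HG} B. Harrop-Griffiths, \emph{Long time behavior of solutions to the mKdV}, Comm. Partial Differential Equations \textbf{41} (2016), 282--317.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Large time behavior of solutions for the modified Korteweg--de Vries equation}, Int. Math. Res. Not. (1999), 395--418.

\bibitem{Its} A. R. Its, \emph{Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations}, Soviet Math. Dokl. \textbf{24} (1981), 452--456.

\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, \emph{The $\overline\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights}, Int. Math. Res. Pap. (2006).

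\bibitem{Robin} \emph{Near integrability and long time asymptotics for the focusing NLS non-homogeneous Robin problem}, preprint, arXiv:2612.50761.

\bibitem{Sch} P. C. Schuur, \emph{Asymptotic Analysis of Soliton Problems}, Lecture Notes in Math. 1232, Springer, 1986.

\bibitem{Var} G. G. Varzugin, \emph{Asymptotics of oscillatory Riemann--Hilbert problems}, J. Math. Phys. \textbf{37} (1996), 5869--5892.

\bibitem{Wa} M. Wadati, \emph{The modified Korteweg--de Vries equation}, J. Phys. Soc. Japan \textbf{34} (1973), 1289--1296.

\bibitem{WW} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{Z89} X. Zhou, \emph{The Riemann--Hilbert problem and inverse scattering}, SIAM J. Math. Anal. \textbf{20} (1989), 966--986.

\bibitem{Z98} X. Zhou, \emph{$L^2$-Sobolev space bijectivity of the scattering and inverse scattering transforms}, Comm. Pure Appl. Math. \textbf{51} (1998), 697--731.

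\end{thebibliography}

\end{document}
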